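# Robust Clustering for Every Objective: Exact Outlier Budgets via Balanced Nets

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies clustering with noise when neither the number of centers nor any outlier budget may be exceeded. Constant-factor algorithms of this kind are known for $k$-means with one outlier budget. We give one algorithm for every monotone objective that depends on the sorted distances to the centers and grows at most polynomially under scaling. It returns a list of solutions such that, for every choice of $k$ centers, some listed solution matches *all* order statistics of the distances within a factor of $20$. With $\gamma$ groups of points, the same holds inside every group with factor $20\gamma^2$. For fixed $\gamma$ and polynomial aspect ratio the running time is $n^{O(\log n)}$. We prove that this is optimal under the Exponential Time Hypothesis, even on the line.

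As a consequence, $k$-means and $k$-median with any fixed number of separate outlier budgets have constant-factor approximations in quasi-polynomial time, with no constraint violated. For one outlier budget, together with a fixed number of side constraints, we obtain polynomial time. The algorithms are deterministic and solve no linear program.

## 1 Introduction

The $k$-means objective is fragile: a few distant points can determine where the centers go. The usual remedy is to let the algorithm discard $z$ points and pay only for the rest. Im, Montazer Qaem, Moseley, Sun and Zhou (2020) reduce this problem to ordinary $k$-means by a fast filtering step that discards more than $z$ points. Keeping both $k$ and $z$ exact is much harder. It was achieved by Chen (2008) for $k$-median, and by Krishnaswamy, Li and Sandeep (2018) for $k$-median and $k$-means.

A single budget is often too coarse. If the data come from several sources or populations, an optimal solution may spend its whole budget deleting one of them. This motivates the following problem.

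**Definition 1 (Colorful $k$-Means).** The input consists of groups of points $X_1,\dots,X_\gamma$, a number $k$, and budgets $z_1,\dots,z_\gamma$. The cost of group $c$ is the sum of its squared distances to the centers, omitting the $z_c$ largest. The goal is to choose $k$ centers minimizing the total cost. Colorful $k$-median uses unsquared distances.

To our knowledge, no constant-factor approximation was known for two groups without extra centers, extra outliers, or exponential time in the worst case.

Trimming is also only one robust criterion. One may want to minimize the median distance, bound several quantiles, or weight the sorted distances arbitrarily. Such objectives are generally not norms, so the theory of minimum-norm clustering does not apply. We treat them all by approximating the sorted distance vector itself.

### 1.1 Our Results and Contributions

Throughout, $D=(3\gamma+1)(6\gamma-1)\le 20\gamma^2$, and $\Delta$ is the aspect ratio.

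**Matching Every Order Statistic:** In time $n^{O(\gamma\log 2\Delta)}$ we compute a list of feasible solutions with the following property (Theorem 2). For every feasible solution $O$ there is a listed $S$ such that, for every group and every $i$, the $i$-th smallest distance to $S$ is at most $D$ times the $i$-th smallest distance to $O$. The list does not depend on the objective or on the outlier budgets. Groups may overlap, and the bound $k$ may be replaced by an arbitrary knapsack constraint.

**Several Outlier Budgets:** In time $n^{O(\gamma\log n)}$, for any aspect ratio, we obtain an $O(\gamma^4)$-approximation for colorful $k$-means and an $O(\gamma^2)$-approximation for colorful $k$-median (Theorem 3). The guarantee holds for each group separately, so it also covers minimizing the cost of the worst-off group.

**Polynomial Time:** For fixed $\gamma$, we can handle a fixed number of quantile constraints in polynomial time (Theorem 1). We can also approximate $k$-means with outliers in polynomial time under such constraints, together with a fixed number of polynomially bounded knapsack constraints on the centers (Theorem 4).

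**A Matching Lower Bound:** Under the Exponential Time Hypothesis (ETH), matching all order statistics within any constant factor cannot be done in time $n^{o(\log n)}$. This holds for one group on the line with polynomial aspect ratio (Theorem 5).

Two limits should be stated plainly. The lower bound concerns the general problem, and we do not settle whether colorful $k$-means has a constant-factor approximation in *polynomial* time. Also, for a single budget without side constraints, our constants are worse than the known ones.

### 1.2 Comparison to the Previous Work

**Sum Objectives with Outliers:** For one budget, Krishnaswamy et al. (2018) obtain $7.081+\varepsilon$ for $k$-median and $53.002+\varepsilon$ for $k$-means. Gupta, Moseley and Zhou (2021) improve the first ratio to $6.994+\varepsilon$. They also consider several side constraints, but in that generality their solution has fractional centers, and rounding them up exceeds $k$. Agrawal, Inamdar, Saurabh and Xue (2023) approximate colorful $k$-median within $1+2/e+\varepsilon$, in time exponential in $k$ and in the number of outliers. For the median objective, tree embeddings (Fakcharoenphol, Rao and Talwar, 2004) and dynamic programming give $O(\log n)$.

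**Colorful $k$-Center:** This version was introduced by Bandyapadhyay, Inamdar, Pai and Varadarajan (2019). Constant factors for fixed $\gamma$ are due to Anegg, Angelidakis, Kurpisz and Zenklusen (2020) and to Jia, Sheth and Svensson (2020). Anegg, Vargas Koch and Zenklusen (2022) extend them to knapsack and linear matroid constraints. These works use one radius common to all groups, whereas a sum objective requires control of all radii at once.

**General Objectives:** Byrka, Sornat and Spoerhase (2018) approximate ordered $k$-median, in which larger distances receive larger weights. Chakrabarty and Swamy (2019) handle every monotone symmetric norm. Our result needs no convexity.

### 1.3 Overview of Our Algorithms: BalancedNets and Profile

Fix a group and a radius $t$. We move every point to a nearby *leader*, with leaders far apart. Moving points could reduce the number that an unknown solution covers. BalancedNets therefore produces polynomially many such maps, under which each point carries weight almost exactly one on average. For every solution, one of these maps loses no covered point in the count.

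The radius-$t$ balls around the leaders of one group are far apart. Hence the balls of all $\gamma$ groups form connected components of diameter only $O(\gamma t)$. Across geometrically spaced radii these components are nested, and Profile solves the resulting problem exactly by dynamic programming.

Some ingredients are borrowed. Choosing leaders greedily by priority is the filtering step of Harris, Pensyl, Srinivasan and Trinh (2017), which Chakrabarty and Negahbani (2018) use inside the ellipsoid method. We drive it with the perceptron update, analyzed as in Novikoff (1962), which makes the maps independent of the objective and the constraints. Tracking exact coverage counts by dynamic programming follows the colorful $k$-center papers above.

### 1.4 Other Related Work

Charikar, Khuller, Mount and Narasimhan (2001) introduced the outlier formulations and gave a bicriteria algorithm for $k$-median. Jiang and Zhou (2026) analyze a nearest-neighbor filter for robust clustering. For Euclidean $k$-means without outliers, Byrka et al. (2026) obtain $11/3+\varepsilon$.

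## 2 Preliminaries

We are given clients $X$, candidate centers $F$, and a metric $d$ on $X\cup F$ in which distinct elements may be at distance zero. Let $n=|X|+|F|$, and let $X_1,\dots,X_\gamma\subseteq X$ be nonempty groups.

Each candidate has a price $a(f)\ge0$. A nonempty $S\subseteq F$ is *feasible* if its total price is at most a given bound. Unit prices give the constraint $|S|\le k$. Running times suppress a factor polynomial in the input length.

If the $k$ centers may lie anywhere in $\mathbb R^m$, take $F=X$. Moving each center to its nearest client at most doubles every distance, so all results hold with $2D$ in place of $D$.

**Notations:** Let $B(y,t)=\{f\in F:d(y,f)\le t\}$ and

$$N_c(S,t)=|\{x\in X_c:d(x,S)\le t\}|.$$

Let $d_c^{(i)}(S)$ be the $i$-th smallest value of $d(x,S)$ over $x\in X_c$. For $z_c<|X_c|$ and $p\in\{1,2\}$, put $m_c=|X_c|-z_c$ and

$$\mathrm{cost}_c(S)=\sum_{i\le m_c}d_c^{(i)}(S)^p.$$

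The aspect ratio $\Delta$ is the largest client–candidate distance divided by the smallest positive one. We write $u_+=\max(u,0)$ and set

$$K=3\gamma+1,\qquad \lambda=6\gamma-1,\qquad D=K\lambda.$$

A *ladder radius* is $0$ or an integer power of $K$. Rounding any $\rho\ge0$ up to a ladder radius gives at most $K\rho$. A *demand* is a pair $(c,\rho)$ of a group and a radius.

## 3 BalancedNets and Profile Algorithms

**Algorithm Intuition:** A point that has carried too much weight in earlier rounds receives low priority and tends to be absorbed. A point that has carried too little becomes a leader. Over many rounds the weights even out.

**Formal Algorithm:** A *$\sigma$-net map* on $U\subseteq X$ is a map $\pi:U\to U$ with $d(x,\pi(x))\le\sigma$ for all $x$, whose image points are pairwise more than $\sigma$ apart. The image points are its leaders. Let $T=n^3+1$.

> **Algorithm 1: BalancedNets$(U,\sigma)$**
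>
> 1. Set $\theta_y=0$ for all $y\in U$.
> 2. For $i=1,\dots,T$:
>    - Mark all points unassigned. While one remains, take an unassigned $y$ with largest $\theta_y$, and set $\pi_i(x)=y$ for all unassigned $x$ with $d(x,y)\le\sigma$.
>    - For all $y\in U$, replace $\theta_y$ by $\theta_y+1-|\pi_i^{-1}(y)|$.
> 3. Output $\pi_1,\dots,\pi_T$.

**Lemma 1.** Each $\pi_i$ is a $\sigma$-net map. For every $A\subseteq U$,

$$\frac1T\sum_{i=1}^T|\pi_i^{-1}(A)|>|A|-1.$$

In particular, $|\pi_i^{-1}(A)|\ge|A|$ for some $i$.

Let $Q$ be a set of demands with ladder radii. Suppose each $(c,t)\in Q$ has been given a $3\gamma t$-net map $\pi_{c,t}$ on $X_c$.

For each radius $t$ in $Q$, let $\mathcal P_t$ be the finest partition of $F$ that does not split any ball $B(y,t')$, where $(c,t')\in Q$, $t'\le t$, and $y$ is a leader of $\pi_{c,t'}$. These partitions are nested.

For $C\in\mathcal P_t$, let $W_{c,t}(C)$ count the clients $x\in X_c$ for which $B(\pi_{c,t}(x),t)$ is nonempty and contained in $C$. Define

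$$\mathrm{score}_{c,t}(S)=\sum_{C\in\mathcal P_t:\ C\cap S\neq\emptyset}W_{c,t}(C).$$

> **Algorithm 2: Profile$(Q)$**
>
> 1. Round all radii up to ladder radii.
> 2. For each $(c,t)\in Q$, run BalancedNets$(X_c,3\gamma t)$.
> 3. For every choice of one map per demand, and every vector in $\{0,\dots,n\}^Q$, find a cheapest nonempty $S$ having this vector of scores, if one exists.
> 4. Output all feasible sets found.

**Theorem 1.** Profile$(Q)$ runs in time $n^{O(|Q|)}$. For every feasible $O$, some output $S$ satisfies $N_c(S,D\rho)\ge N_c(O,\rho)$ for all $(c,\rho)\in Q$.

**Theorem 2.** In time $n^{O(\gamma\log2\Delta)}$ one can compute a list of feasible sets such that, for every feasible $O$, some listed $S$ satisfies

$$d_c^{(i)}(S)\le D\cdot d_c^{(i)}(O)\qquad\text{for all $c$ and all $i\le|X_c|$.}$$

**Corollary 1.** Let $\Psi$ be an efficiently computable nondecreasing function of the numbers $d_c^{(i)}(S)$, with $\Psi(sv)\le s^p\Psi(v)$ for all $s\ge1$. The listed set minimizing $\Psi$ is a $D^p$-approximation.

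### 3.1 Implementation Details

Order $F$ so that every part of every $\mathcal P_t$ is an interval, which is possible because the partitions are nested. View a set $S$ as the increasing path through its elements, from a source to a sink.

The edge from the source to $f'$ gains $W_{c,t}(C)$, where $C$ is the part of $\mathcal P_t$ containing $f'$. An edge from $f$ to $f'$ gains the same amount if $f\notin C$, and zero otherwise. Edges into the sink gain zero.

Since parts are intervals, the gains along a path sum to its score. Step 3 is therefore a shortest-path computation whose state is the last center and the partial scores.

## 4 Exact Outlier Budgets

### 4.1 Several Budgets

For trimmed costs, only $O(\log n)$ radii matter in each group. This removes the dependence on $\Delta$.

**Theorem 3.** Given $z_1,\dots,z_\gamma$, in time $n^{O(\gamma\log n)}$ one can compute a list of feasible sets such that, for every feasible $O$, some listed $S$ has $\mathrm{cost}_c(S)\le2D^p\,\mathrm{cost}_c(O)$ for every $c$.

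### 4.2 A Polynomial Time Algorithm for One Budget

**Theorem 4.** Fix $\gamma$ and $r$. Suppose we are given:

- an outlier budget $z_1$ for $X_1$;
- a radius $\rho_c$ and a quota $q_c$ for each $c\ge2$;
- $r$ knapsack constraints on the centers, with polynomially bounded nonnegative integer prices.

Let $Opt$ be the minimum of $\mathrm{cost}_1(O)$ over the sets $O$ that satisfy all knapsack constraints and have $N_c(O,\rho_c)\ge q_c$ for $c\ge2$. Assume such a set exists. In polynomial time one can find $S$ that satisfies all knapsack constraints, has $N_c(S,D\rho_c)\ge q_c$ for $c\ge2$, and has $\mathrm{cost}_1(S)\le41D^p\,Opt$.

The difficulty is that we can no longer keep one counter per radius. A single weighted counter is unsafe, because surplus coverage at one radius can hide a deficit at another. Lemma 4 in the supplement overcomes this by measuring each count against the best count attainable at the same point of the path.

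## 5 A Matching Lower Bound

**Theorem 5.** Assume ETH, and fix an integer $C\ge1$. No $n^{o(\log n)}$-time algorithm can distinguish the following cases, given $n$ points on the line with polynomially bounded integer coordinates, a number $k$, and pairs $(\rho_\ell,q_\ell)$.

- Some $k$ input points, used as centers, have at least $q_\ell$ points within distance $\rho_\ell$, for every $\ell$.
- No $k$ centers in $\mathbb R$ have at least $q_\ell$ points within distance $C\rho_\ell$, for every $\ell$.

For $C\ge20$, Theorem 2 distinguishes these cases in time $n^{O(\log n)}$. Its exponent is thus optimal up to a constant.

## 6 Conclusion

The whole sorted distance vector of a clustering can be approximated within a constant factor, in each of a fixed number of groups, without exceeding any budget. Quasi-polynomial time is sufficient and, under ETH, necessary. Two questions remain: can Theorem 3 be made polynomial for two groups, and can its factor be made independent of $\gamma$?

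## References

- A. Agrawal, T. Inamdar, S. Saurabh, J. Xue. Clustering what matters: optimal approximation for clustering with outliers. AAAI 2023; arXiv:2212.00696.
- G. Anegg, H. Angelidakis, A. Kurpisz, R. Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. IPCO 2020.
- G. Anegg, L. Vargas Koch, R. Zenklusen. Techniques for generalized colorful $k$-center problems. ESA 2022.
- S. Bandyapadhyay, T. Inamdar, S. Pai, K. Varadarajan. A constant approximation for colorful $k$-center. ESA 2019.
- J. Byrka, Y. Guo, Y. S. Hu, S. Li, Y. Shin, P. Vajanopath, C. Wan, Z. Wang. Iterative randomized rounding for $k$-median in general and Euclidean metrics. arXiv:2610.31229, 2026.
- J. Byrka, K. Sornat, J. Spoerhase. Constant-factor approximation for ordered $k$-median. STOC 2018.
- D. Chakrabarty, M. Negahbani. Generalized center problems with outliers. ICALP 2018.
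- D. Chakrabarty, C. Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC 2019.
- M. Charikar, S. Khuller, D. Mount, G. Narasimhan. Algorithms for facility location problems with outliers. SODA 2001.
- K. Chen. A constant factor approximation algorithm for $k$-median clustering with outliers. SODA 2008.
- T. Cormen, C. Leiserson, R. Rivest, C. Stein. *Introduction to Algorithms*, 3rd edition, Section 34.5.5. MIT Press, 2009.
- J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. JCSS, 2004.
- A. Gupta, B. Moseley, R. Zhou. Structural iterative rounding for generalized $k$-median problems. ICALP 2021.
- D. Harris, T. Pensyl, A. Srinivasan, K. Trinh. A lottery model for center-type problems with outliers. APPROX 2017.
- S. Im, M. Montazer Qaem, B. Moseley, X. Sun, R. Zhou. Fast noise removal for $k$-means clustering. AISTATS 2020.
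- R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? JCSS, 2001.
- X. Jia, K. Sheth, O. Svensson. Fair colorful $k$-center clustering. IPCO 2020.
- T. Jiang, Y. Zhou. Simple KNN-based outlier detection achieves robust clustering. arXiv:2605.07130, 2026.
- R. Krishnaswamy, S. Li, S. Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. STOC 2018.
- A. Novikoff. On convergence proofs on perceptrons. Symposium on the Mathematical Theory of Automata, 1962.

# Supplementary Material

## A Analysis of BalancedNets and Profile

*Proof of Lemma 1.* A leader is unassigned when it is chosen, so it is more than $\sigma$ away from all earlier leaders. Every point is assigned within distance $\sigma$. Thus each $\pi_i$ is a $\sigma$-net map.

Let $u=|U|$, let $\theta^i$ be the priority vector after round $i$, and put $g^i_y=|\pi_i^{-1}(y)|-1$. Then $\theta^i=\theta^{i-1}-g^i$. Each point is assigned to a leader of at least its own priority, so

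$$\langle\theta^{i-1},g^i\rangle=\sum_{x\in U}\bigl(\theta^{i-1}_{\pi_i(x)}-\theta^{i-1}_x\bigr)\ge0.$$

Also $\|g^i\|^2=\sum_y|\pi_i^{-1}(y)|^2-u\le u^2$. Hence $\|\theta^i\|^2\le\|\theta^{i-1}\|^2+u^2$, which gives $\|\theta^T\|\le u\sqrt T$. Since $T>u^3$,

$$\sum_{i=1}^T\bigl(|\pi_i^{-1}(A)|-|A|\bigr)=-\langle\mathbf 1_A,\theta^T\rangle\ge-u^{3/2}\sqrt T>-T.$$

The last assertion follows because the summands are integers. ∎

Next we show that the balls of different groups cannot form long chains.

**Lemma 2.** Every part of $\mathcal P_t$ has diameter at most $Kt$. If $y$ is a leader of $\pi_{c,t}$ and $B(y,t)\ne\emptyset$, then the part containing $B(y,t)$ lies within distance $(3\gamma-1)t$ of $y$.

*Proof.* We use induction over the radii in $Q$. Let $\mathcal P'$ be the partition for the preceding radius, or the partition into singletons if there is none. The preceding radius is at most $t/K$, so parts of $\mathcal P'$ have diameter at most $t$.

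Form a graph whose vertices are the pairs $(c,y)$, where $y$ is a leader of $\pi_{c,t}$ and $B(y,t)\ne\emptyset$. Join two vertices if some part of $\mathcal P'$ meets both balls. Adjacent leaders are at distance at most $3t$.

We claim that no component contains two vertices of the same group. Otherwise take a shortest path joining two such vertices. Its inner vertices belong to distinct groups, all different from the group of the endpoints. The path therefore has at most $\gamma$ edges, and its endpoints are at distance at most $3\gamma t$. This contradicts the definition of a $3\gamma t$-net map.

So each component has at most $\gamma$ vertices, and its leaders are pairwise within $3(\gamma-1)t$. A part of $\mathcal P_t$ is either a part of $\mathcal P'$ or the union of the parts of $\mathcal P'$ that meet the balls of one component. In the second case each of its elements is within $2t$ of a leader of that component. This gives the bounds $3(\gamma-1)t+4t=Kt$ and $3(\gamma-1)t+2t=(3\gamma-1)t$. ∎

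**Lemma 3.** For any choice of net maps, any nonempty $S\subseteq F$ and any $(c,t)\in Q$, let $A=\{y\in X_c:d(y,S)\le t\}$. Then

$$|\pi_{c,t}^{-1}(A)|\le\mathrm{score}_{c,t}(S)\le N_c(S,\lambda t).$$

*Proof.* If $\pi_{c,t}(x)\in A$, the ball around $\pi_{c,t}(x)$ contains a center of $S$, so $x$ is counted in the score.

If $x$ is counted, then $S$ meets the part containing that ball. By Lemma 2, $d(x,S)\le3\gamma t+(3\gamma-1)t=\lambda t$. No client is counted twice. ∎

*Proof of Theorem 1.* Fix $O$. For each rounded demand $(c,t)$, apply Lemma 1 to $A=\{y\in X_c:d(y,O)\le t\}$, and select a map with $|\pi_{c,t}^{-1}(A)|\ge|A|$. Profile tries this combination of maps. By Lemma 3, $\mathrm{score}_{c,t}(O)\ge N_c(O,t)$ for all demands at once.

For the score vector of $O$, Step 3 finds a set $S$ of no greater price, so $S$ is feasible. If $\rho$ was rounded to $t$, then $\lambda t\le D\rho$, and

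$$N_c(S,D\rho)\ge\mathrm{score}_{c,t}(S)=\mathrm{score}_{c,t}(O)\ge N_c(O,\rho).$$

There are at most $T^{|Q|}$ combinations of maps. Each dynamic program has $O(n(n+1)^{|Q|})$ states. ∎

*Proof of Theorem 2.* Let $Q$ contain $(c,t)$ for every group $c$ and every ladder radius $t$ obtained by rounding up a client–candidate distance. Then $|Q|=O(\gamma\log2\Delta)$.

The preceding proof gives an $S$ with $N_c(S,\lambda t)\ge N_c(O,t)$ throughout $Q$. Round $d_c^{(i)}(O)$ up to a ladder radius $t$. Then $N_c(O,t)\ge i$, so $d_c^{(i)}(S)\le\lambda t\le D\,d_c^{(i)}(O)$. ∎

Corollary 1 follows by taking $O$ optimal for $\Psi$.

## B Analysis of the Algorithms for Outlier Budgets

*Proof of Theorem 3.* Enumerate the values $\Lambda_c=d_c^{(m_c)}(O)$; there are $n^{O(\gamma)}$ possibilities. For group $c$, put into $Q$ all ladder radii in $[\Lambda_c/n,K\Lambda_c]$. If $\Lambda_c=0$, this is just the radius $0$. Thus $|Q|=O(\gamma\log n)$.

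For $i\le m_c$, rounding $\max(d_c^{(i)}(O),\Lambda_c/n)$ up gives one of these radii. As in the proof of Theorem 2, some output $S$ satisfies

$$d_c^{(i)}(S)\le D\max\bigl(d_c^{(i)}(O),\Lambda_c/n\bigr)$$

for all $c$ and all $i\le m_c$. Take $p$-th powers and sum, using $m_c(\Lambda_c/n)^p\le\Lambda_c^p\le\mathrm{cost}_c(O)$. ∎

For Theorem 4 we need a lemma about paths.

**Lemma 4.** Consider an acyclic digraph with a source and a sink. Each edge carries nonnegative integers $a_1,\dots,a_J$, and $a_j(P)$ denotes their sum along a path $P$. Assume that all such sums are at most $n$, and let $m\le n$. Let $w_1,\dots,w_J$ be positive integers.

Suppose a source–sink path $O$ has $a_J(O)\ge m$, and put $B^*=\sum_jw_j(m-a_j(O))_+$. In time polynomial in $n$, $2^J$, $\max_jw_j$ and the size of the graph, one can compute a list of source–sink paths containing a path $P$ such that, for some $\ell$,

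$$a_\ell(P)\ge m\qquad\text{and}\qquad\sum_{j<\ell}w_j(m-a_j(P))_+\le10B^*.$$

*Proof.* Guess the integer $B^*$. Also guess each $w_j(m-a_j(O))_+$, rounded up to a multiple of $B^*/J$, and call the rounded value $w_j\delta_j$. If $B^*=0$, take all $\delta_j=0$. For each $B^*$ there are at most $\binom{3J}{J}\le8^J$ such guesses. The correct guess satisfies $m-a_j(O)\le\delta_j$ and $B:=\sum_jw_j\delta_j\le2B^*$. Put

$$\beta_\ell=B+\sum_{j\ge\ell}w_j\delta_j\le2B.$$

*Admissible paths.* We define functions $f_1,\dots,f_J$ on the vertices in turn. For a path $R$ from the source to $v$, write $\mathrm{gap}_j(R)=f_j(v)-a_j(R)$. Call $R$ *$\ell$-admissible* if:

1. for every $j<\ell$, the function $f_j$ is finite on $R$, and each edge $e=(u,u')$ of $R$ has $f_j(u')-f_j(u)-a_j(e)\ge-\delta_j$;
2. every prefix $R'$ of $R$, including $R$ itself, has $\sum_{j<\ell}w_j\,\mathrm{gap}_j(R')\le\beta_\ell$.

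Let $f_\ell(v)$ be the maximum of $a_\ell(R)$ over $\ell$-admissible paths $R$ to $v$, or $-\infty$ if there is none. Condition 2 depends only on the endpoint of $R'$ and the integer $\sum_{j<\ell}w_ja_j(R')$. Hence $f_\ell$ and maximizing paths can be computed by dynamic programming within the stated time.

*Gaps are nonnegative.* We claim that every $(\ell+1)$-admissible path is $\ell$-admissible, and we use induction on its length. The empty path has all gaps zero. Let $R$ extend $R'$ by one edge. By induction $R'$ is $\ell$-admissible, so $\mathrm{gap}_\ell(R')\ge0$. Condition 1 gives $\mathrm{gap}_\ell(R)\ge-\delta_\ell$. Therefore

$$\sum_{j<\ell}w_j\,\mathrm{gap}_j(R)\le\beta_{\ell+1}+w_\ell\delta_\ell=\beta_\ell,$$

which proves the claim. Consequently an $\ell$-admissible path has $\mathrm{gap}_j\ge0$ for all $j\le\ell$.

Define admissible suffixes, their gaps, and functions $h_1,\dots,h_J$ in the same way in the reversed graph. For every $\ell$ and every $v$ at which $f_\ell$ and $h_\ell$ are finite, output the concatenation of a prefix attaining $f_\ell(v)$ and a suffix attaining $h_\ell(v)$.

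*One output is good.* All prefixes and suffixes of $O$ are $1$-admissible. Suppose they are all $j$-admissible, and that $f_j(v)+h_j(v)<m$ for every $v$ on $O$. At each such $v$, the prefix gap and the suffix gap at level $j$ are nonnegative, and their sum is

$$f_j(v)+h_j(v)-a_j(O)<\delta_j.$$

Both gaps thus lie in $[0,\delta_j]$. This gives condition 1 at level $j$. Together with the same bounds from earlier levels, it gives condition 2, because $B\le\beta_{j+1}$. So all prefixes and suffixes of $O$ are $(j+1)$-admissible.

Since $a_J(O)\ge m$, there is therefore a first level $\ell\le J$ at which $f_\ell(v)+h_\ell(v)\ge m$ for some $v$ on $O$. Let $P$ be the output for this $\ell$ and $v$, with prefix $R$ and suffix $R'$. Then $a_\ell(P)\ge m$. For $j<\ell$ we have $f_j(v)+h_j(v)\ge a_j(O)$, and hence

$$(m-a_j(P))_+\le\delta_j+\mathrm{gap}_j(R)+\mathrm{gap}_j(R').$$

The weighted sum over $j<\ell$ is at most $B+2\beta_\ell\le5B\le10B^*$. ∎

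*Proof of Theorem 4.* Let $O$ be optimal, put $m=m_1$, and guess $\Lambda=d_1^{(m)}(O)$. Note that $\Lambda^p\le Opt$. For each $c\ge2$, create the demand $(c,\rho_c)$ and round it up.

If $\Lambda=0$, add the demand $(1,0)$. The proof of Theorem 1 then applies, with the $r$ price totals added to the state. So assume $\Lambda>0$.

Let $t_1<\dots<t_J$ be the consecutive ladder radii from the rounding of $\Lambda/n$ to the rounding of $\Lambda$. Then $J=O(\log n)$. Add the demands $(1,t_j)$, and write $a_j(S)=\mathrm{score}_{1,t_j}(S)$ and $N_j=N_1(O,t_j)$.

*Choosing the maps.* Call level $j$ *low* if $\lambda t_j<\Lambda$, and *high* otherwise. High radii lie in $[\Lambda/\lambda,K\Lambda]$ and $\lambda<2K$, so at most three levels are high. Level $J$ is one of them.

For the high levels and the demands with $c\ge2$, try all combinations of maps. For the low levels, try only the $T$ combinations that use the same round $i$ at every level. This is a polynomial number of combinations.

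By Lemmas 1 and 3, some choice of the first kind gives $a_j(O)\ge N_j$ at every high level, and gives $O$ a score of at least $q_c$ on the demand of each group $c\ge2$. These bounds do not depend on the maps at the low levels.

At a low level, Lemma 3 gives $a_j(O)\le N_1(O,\lambda t_j)<m$. By Lemmas 1 and 3, the average of $(m-a_j(O))_+=m-a_j(O)$ over $i$ is at most $m-N_j+1\le2(m-N_j)$. Hence, for some $i$,

$$\sum_{j<J}t_{j+1}^p(m-a_j(O))_+\le2K^p\sum_{j<J}t_j^p(m-N_j)_+\le4K^p\,Opt. \tag{1}$$

For the last inequality, note that an inlier at distance $\rho$ from $O$ contributes $\sum_{j:t_j<\rho}t_j^p\le2\rho^p$. We also have $a_J(O)\ge N_J\ge m$.

*Finding the centers.* Take the path graph of Section 3.1. Add to each vertex the $r$ partial price totals and the $\gamma-1$ partial scores of the groups $c\ge2$. Allow an edge into the sink only if all knapsack constraints hold and these scores reach their quotas.

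The graph has polynomial size, and $O$ is one of its source–sink paths. By Lemma 3, every source–sink path gives a set that satisfies the side conditions of the theorem.

Apply Lemma 4 with $w_j=K^{pj}$. These weights are polynomially bounded, and $t_1^pw_j=t_{j+1}^p$ for $j<J$. By (1), $t_1^pB^*\le4K^p\,Opt$.

Let $S$ and $\ell$ be the set and level given by the lemma. For $i\le m$, Lemma 3 gives $d_1^{(i)}(S)\le\lambda t_j$, where $j\le\ell$ is the first level with $a_j(S)\ge i$. At most $(m-a_j(S))_+$ indices $i$ have $j+1$ as their first level. Therefore

$$\mathrm{cost}_1(S)\le\lambda^p\Bigl(mt_1^p+\sum_{j<\ell}t_{j+1}^p(m-a_j(S))_+\Bigr)\le\lambda^p(K^p+40K^p)\,Opt.$$

Here we used $t_1\le K\Lambda/n$. Returning the listed set of least true cost, over all guesses, completes the proof. ∎

## C Proof of Theorem 5

We use two standard facts.

- Under ETH, satisfiability of 3-CNF formulas with $s$ variables and clauses in total cannot be decided in time $2^{o(s)}$ (Impagliazzo, Paturi and Zane, 2001).
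- Such a formula can be converted in polynomial time into $2s$ vectors in $\{0,1,2\}^s$ and a target vector in $\{1,4\}^s$. The sum of all the vectors has entries at most $6$, and some subset sums to the target exactly when the formula is satisfiable (Cormen et al., 2009).

*Reduction to inequalities.* Put $k=2s$ and add $k$ zero vectors, so that we may require exactly $k$ of the $2k$ vectors to be chosen. Let $h=\lceil\sqrt s\rceil$ and $W=10^h$. Pad the coordinates with zeros, split them into $h$ blocks of length $h$, and read each block as a decimal number. No carries occur in any subset sum.

For each resulting coordinate, with entries $v$ and target $b$, add a coordinate with entries $W-v$ and target $kW-b$. We obtain integers $v_{i,\ell}\in[0,W]$ and $b_\ell$, for $i\le2k$ and $1\le\ell\le2h$. The formula is satisfiable exactly when some $k$-element set $I$ has

$$\sum_{i\in I}v_{i,\ell}\ge b_\ell\qquad\text{for all }\ell. \tag{2}$$

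*The point set.* Put $\rho_0=0$, $v_{i,0}=0$ and $b_0=0$, and let $\rho_\ell=(C+1)^\ell$ for $1\le\ell\le2h$. Create a *site* for each $i$ at position $i(C+1)^{2h+2}$.

Place $3W$ points at each site. For $\ell\ge1$, place $W+v_{i,\ell}-v_{i,\ell-1}$ points at distance $\rho_\ell$ to the right of site $i$; this number lies in $[0,2W]$. For $0\le\ell\le2h$, set

$$q_\ell=k(3+\ell)W+b_\ell.$$

Site $i$ has exactly $(3+\ell)W+v_{i,\ell}$ points within distance $\rho_\ell$. It has the same points within distance $C\rho_\ell$, because $C\rho_\ell<(C+1)^{\ell+1}$ and the other sites' points are farther than $C\rho_{2h}$.

*Correctness.* If (2) holds, centers at the sites of $I$ meet every quota at radius $\rho_\ell$.

Conversely, suppose $k$ centers meet every quota at radius $C\rho_\ell$. For $\ell=0$, they must coincide with at least $3kW$ points. Locations other than sites hold at most $2W$ points, so the centers are $k$ distinct sites. The remaining quotas then give (2).

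The number of points is $n=2^{\Theta(\sqrt s)}$, and all coordinates are $2^{O(\sqrt s)}=n^{O(1)}$. An $n^{o(\log n)}$-time algorithm would therefore decide satisfiability in time $2^{o(s)}$, contradicting ETH. ∎
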